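# Trinomial coverings of the line and groups with two orbits

Claude

*Autonomous unpublished manuscript*

## 1. How can a line have coverings?

Over the complex numbers, an irreducible equation $F(X,Y)=0$ of degree at least two in $Y$ must branch at some finite value of $X$. In characteristic $p$ the equation $Y^p-Y=X$ branches at none, and its Galois group is cyclic. For $p>3$ the equation $Y^{p+3}-XY^3+1=0$ branches at none either, and its group is the whole alternating group. The reason is that the roots can be sorted into two bunches of coprime sizes. We shall use this remark to shorten Abhyankar's calculation of such groups.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A separable equation over $k(X)$ gives an *unramified covering* of the affine line if its splitting field is unramified at every finite value of $X$. For a finite group $G$, we write $p(G)$ for the subgroup generated by its Sylow $p$-subgroups. CT stands for the classification of finite simple groups.

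## 2. Some history

In 1957 Abhyankar [A1] conjectured that every $G$ with $G=p(G)$ is the group of an unramified covering, and he proposed some trinomials as test cases. In 1992 he calculated their groups [A2]. The case of $\mathrm{PSL}(2,q)$ had first been done by Serre, whose proof is appended to that paper. One case in characteristic 7 was left to [A4], where it is settled by factoring a polynomial over a curve of genus 2; a letter of Serre accompanies that paper too. The study of alternating groups was continued in [A3] and [AOS].

Raynaud [R] proved the conjecture, without giving equations. More recently Kadets [K] determined the groups of generic trinomials with the help of CT, and Entin and Pirani [EP] realized $A_n$ and $S_n$ over finite fields, using CT when $n=p+2$.

## 3. The calculations and their corollaries

Here are the results of [A2], with their original labels.

**Main Theorem.** *Let $0\ne a\in k$, and let $s,t$ be positive integers. In each of the following cases the polynomial gives an unramified covering of the affine line, with the stated Galois group over $k(X)$.*

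**(I)** *The roof polynomial $Y^n-aX^sY^t+1$, where $n=p+t$ and $p\nmid t$.*

- (I.1) *For $t=1$ the group is $\mathrm{PSL}(2,p)$.*
- (I.2) *For $t=2$ and $p=7$ it is $\mathrm{PSL}(2,8)$.*
- (I.3) *For $t=2$ and $p\ne7$ it is $A_n$.*
- (I.4) *For $t>2$ and $p\ne2$ it is $A_n$.*
- (I.5) *For $p=2$ it is $S_n$.*

**(II)** *The tilde polynomial $Y^n-aY^t+X^s$, where $p\mid n$, $\gcd(n,t)=1$, $t\mid s$, and either $1<t<n-1$ or $(n,t)=(3,2)$. The group is $A_n$ for $p\ne2$, and $A_n$ or $S_n$ for $p=2$.*

**(III)** *The polynomial $Y^{q+1}-aX^sY+1$, where $q>1$ is a power of $p$. The group is $\mathrm{PSL}(2,q)$.*

**(IV)** *The primed roof polynomial $h(Y)(Y+b)^p-aX^{-s}Y^t$, where $n\ge p$, $p\nmid n+1$, and*
$$h(Y)=\frac{(Y+n+1)^{n+1-p}-Y^{n+1-p}}{(n+1)^2}.$$
*Except in* (IV.3), *assume that $b=t=n+1-p$ and that $t$ and $p-1$ divide $s$.*

- (IV.1) *For $t>2$ and $p\ne2$ the group is $A_n$.*
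- (IV.2) *For $t=2$ and $p\ne7$ it is $A_n$.*
- (IV.3) *For $n=p+1$, $1<t<p$, $\gcd(n,t)=1$, $b=t/(t-1)$ and $t(n-t)\mid s$, it is $A_n$. If $p>5$ there is such a $t$ with $t<n/2$.*
- (IV.4) *For $p=2$ it is $S_n$.*

Item (II) contains all of (II.1) to (II.5) of [A2]. In §11 of that paper (III) is printed with $X^{-s}$, which does not affect the group.

**First Corollary.** *If $n\ge p>2$, then $A_n$ is the group of an unramified covering of the affine line.*

**Second Corollary.** *If $n\ge p=2$, then so is $S_n$.*

## 4. What is saved and what is borrowed

In [A2], multiple transitivity is proved by removing roots one at a time and testing the resulting polynomials for irreducibility. The groups are then recognized through theorems of Jordan, Marggraff and Zassenhaus–Feit–Suzuki, and through CT.

Here we make no irreducibility tests. All the trinomials come from the single function $Z^t(1-Z)^v$, and one elementary lemma reads off multiple transitivity and the alternating group from its fibre over $0$. Cross ratios replace Zassenhaus–Feit–Suzuki. The case (I.2) is proved in full, with nothing to factor.

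**One use of CT remains.** For (I.3) and (IV.2), when $p>7$ and $p\equiv\pm1\pmod 8$, we need the list of 3-transitive groups of odd degree. The same list is used at the same place in [A2], and I have not been able to remove it. Everything else in §3, including both corollaries, uses only basic group theory and ramification theory.

Several ideas are borrowed.

- Descending to a subfield to find cycles, removing tame ramification by a substitution, and obtaining (IV) from a point stabilizer are Abhyankar's ideas.
- The reduction of trinomials to $Z^t(1-Z)^v$ is classical. In characteristic $p$ this function is used by Katz and Tiep [KT], following Sawin.
- The lemma of §5 also follows from the theorems of Jordan and Marggraff [W, §13], and its last step is the usual proof of Jordan's theorem. Our point is that coprimality makes a direct proof short.
- The cross ratio argument is a standard one, and the curve in §11 imitates Macbeath's curve of genus 7 [M].

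I claim no priority for the slightly wider range in (II), or for its independence of CT; compare [A3] and [AOS].

## 5. Two orbit lemma

**Two Orbit Lemma.** *Let $G$ be transitive on the disjoint union of $A$ and $B$, where $u=|A|\ge2$ and $v=|B|\ge2$ are coprime. Suppose that $G$ contains a cycle $c$ with support $A$, and that the stabilizer $N$ of the set $A$ is transitive on $B$. Then $G$ is $(v+1)$-transitive. If moreover $u<v$, or if $u$ is prime and $v\ge3$, then $G\supseteq A_{u+v}$.*

To see this, call the sets $gA$ with $g\in G$ *translates*. Let $d$ be the least value of $|A'\setminus A''|$ for distinct translates $A',A''$. Some translate then has the form
$$A'=(A\setminus D)\cup E,\qquad D\subseteq A,\quad E\subseteq B,\quad |D|=|E|=d.$$
Call every such translate a *neighbour* of $A$.

For $x\in\langle c\rangle$ we have $A'\setminus xA'=xD\setminus D$. By minimality, $xD$ is equal to $D$ or disjoint from it. Hence $d\mid u$, and $D$ is an orbit of the subgroup of order $d$ in $\langle c\rangle$. This applies to every neighbour.

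Now let $x\in N$. Since $xA'$ is a neighbour, $xD$ is also an orbit of that subgroup. Multiplying $x$ by a power of $c$, which does not change $xE$, we may arrange that $xD=D$. Then $xA'\setminus A'=xE\setminus E$, so $xE$ is equal to $E$ or disjoint from it. As $N$ is transitive on $B$, we get $d\mid v$. Therefore $d=1$.

The group $N$ is transitive on $A\times B$, so exchanging *any* point of $A$ for *any* point outside it gives a translate. The same then holds for each translate in place of $A$. Hence every $u$-set is a translate, and so is the support of a cycle in $G$. If at most $v$ points are given, any two other points lie in a $u$-set avoiding the given ones. Thus $G$ is $(v+1)$-transitive.

In particular $G$ is 3-transitive, so for the last assertion it suffices to find one 3-cycle. If $u<v$, take two $u$-cycles in $G$ whose supports share exactly one point. Their commutator is a 3-cycle.

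Suppose instead that $u$ is prime and $v\ge3$. The group $N$ induces $S_v$ on $B$, and $\langle c\rangle$ is a Sylow subgroup of the kernel. By the Frattini argument, the normalizer of $\langle c\rangle$ in $N$ still induces $S_v$ on $B$. Choose two of its elements whose commutator is a 3-cycle on $B$. On $A$ they act as affine maps of $\mathbb Z/u$, so there the commutator agrees with a power of $c$. Dividing by this power leaves a 3-cycle. ∎

## 6. Fibres and substitutions

For a separable rational function $f\in k(Y)$ of degree $n$, let $G(f)$ be the Galois group of the equation $f(Y)=T$ over $k(T)$. It is transitive on the $n$ roots. We use two standard facts; for the local theory see [S, Chapter IV].

**(R1)** The orbits of an inertia group over a point of the $T$-line correspond to the points of the fibre of $f$, and their lengths are the multiplicities. If a multiplicity $e$ is prime to $p$, the corresponding roots lie in $k((\pi^{1/e}))$, where $\pi$ is a local parameter on the $T$-line, and inertia acts on them as a cyclic group of order $e$. If all the multiplicities are prime to $p$, the inertia group is cyclic.

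**(R2)** By the Riemann–Hurwitz formula, the affine line has no nontrivial unramified Galois covering of degree prime to $p$.

**Fibre Lemma.** *Suppose that some fibre of $f$ consists of two points, with coprime multiplicities $u,v\ge2$.*

1. *If $p\nmid uv$, then $G(f)\supseteq A_n$.*
2. *If $u=p$, then $G(f)$ is 3-transitive and contains a $p$-cycle. If also $v\ge3$, then $G(f)\supseteq A_n$.*

Indeed, inertia has two orbits $A,B$ of lengths $u,v$. In the first case we may assume $u<v$, and the $v$-th power of a generator of inertia is a cycle with support $A$. In the second case an element of order $p$ in the inertia group acts trivially on $B$, and so is a cycle with support $A$. Now apply the Two Orbit Lemma. ∎

Call $f$ *admissible* if its zeros have multiplicities prime to $p$ and it is unramified over all $T\ne0,\infty$. The latter condition says that $df/f$ does not vanish away from the zeros and poles of $f$.

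**Substitution Lemma.** *Let $f$ be admissible, let $0\neq\alpha\in k$, and let $\nu>0$ be divisible by the multiplicities of the zeros of $f$. Then $f(Y)=\alpha X^\nu$ gives an unramified covering with group $p(G(f))$.*

By (R1), all the roots lie in $k((X-x))$ for each $x\in k$, so the covering is unramified. Its group $H$ therefore satisfies $H=p(H)$, by (R2). The maximal separable subextension of $k(X)/k(\alpha X^\nu)$ is cyclic of degree prime to $p$. Hence $H$ is normal in $G(f)$ with index prime to $p$, and $p(H)=p(G(f))$. ∎

In applying this, recall that $p(A_n)=p(S_n)=A_n$ for $n\ge p>2$. For $p=2$ we have $p(S_n)=S_n$, and $p(A_n)=A_n$ when $n\ge5$.

## 7. The tilde polynomial and its second cycle

For coprime positive integers $t,v$ with sum $n$, put
$$\beta(Z)=Z^t(1-Z)^v,\qquad G_{t,v}=G(\beta)=G(1/\beta).$$
We have
$$\frac{d\beta}{\beta}=\frac{t-nZ}{Z(1-Z)}\,dZ .$$
The numerator is $t$ if $p\mid n$, and it is $t(1-Z)$ if $p\mid v$. So *$\beta$ is admissible if $p\mid n$, and $1/\beta$ is admissible if $p\mid v$.*

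The tilde polynomial has derivative $-atY^{t-1}$, so its roots are distinct. Put $v=n-t$, and for a root $Y$ put $Z=Y^v/a$. Then $aY^t(1-Z)=X^s$, and taking $v$-th powers gives
$$\beta(Z)=a^{-n}X^{sv}.$$
The element $Z$ determines $Y^v$ and $Y^t$, and hence $Y$. So $Y\mapsto Z$ is a bijection between the roots of the two equations which respects the Galois action. Since $t\mid s$, the Substitution Lemma shows that the covering is unramified with group $p(G_{t,v})$.

If $t,v\ge2$, then $n\geq5$, and the Fibre Lemma applied over $T=0$ gives $G_{t,v}\supseteq A_n$. If $n=3$, transitivity gives the same inclusion. This proves (II).

## 8. The roof polynomial and cross ratios

Let $q>1$ be a power of $p$, let $p\nmid t$, and put $v=q$, $n=q+t$ and $U=aX^s$. The polynomial $F=Y^n-UY^t+1$ has distinct roots, because $tF-YF_Y=t$. For a root $Y$ put $Z=Y^q/U$. Then $1-Z=1/(UY^t)$, so
$$1/\beta(Z)=U^n=a^nX^{sn}.$$
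Again $Z$ determines $Y$. The only zero of $1/\beta$ has multiplicity $n$. Thus *$F$ gives an unramified covering with group $p(G_{t,q})$.*

If $q=p$ and $t\ge3$, the Fibre Lemma shows that $G_{t,p}$ contains $A_n$ and a $p$-cycle. This proves (I.4), and also (I.5) for $t>1$.

If $t=1$, the equation $\beta(Z)=T$ reads
$$Z^q=1-T/Z.$$
On the roots, the $q$-th power map thus agrees with a fractional linear transformation. Every cross ratio $\lambda$ of four roots therefore satisfies $\lambda^q=\lambda$. Sending three roots to $0,1,\infty$ by a fractional linear transformation, we identify the $q+1$ roots with $\mathbb P^1(\mathbb F_q)$. The cross ratios are constants, so the Galois group preserves them, and $G_{1,q}\subseteq\mathrm{PGL}(2,q)$.

An inertia group over $T=0$ has an orbit of length $q$. So $G_{1,q}$ contains a Sylow $p$-subgroup of $\mathrm{PGL}(2,q)$, that is, the group of translations fixing some point. By transitivity it contains all of these subgroups, and they generate $\mathrm{PSL}(2,q)$. Hence $p(G_{1,q})=\mathrm{PSL}(2,q)$. This proves (III) and (I.1). Since $\mathrm{PSL}(2,2)=S_3$, it also completes (I.5).

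## 9. The primed roof polynomial and ratios of roots

For $p\nmid t$ put
$$h_t=\frac{(Y+t)^t-Y^t}{t^2},\qquad f_t=\frac{Y^t}{h_t(Y)\,(Y+t)^p}.$$

**Stabilizer Lemma.** *The function $f_t$ is admissible, its zeros have multiplicities $t$ and $p-1$, and $G(f_t)$ is the one-point stabilizer of $G_{t,p}$.*

The polynomial $h_t$ has degree $t-1$, and $h_t(0)\ne0$. So $f_t$ has degree $p+t-1$, with zeros of the stated multiplicities at $0$ and $\infty$. It is admissible because
$$\frac{df_t}{f_t}=\frac{(Y+t)^{t-1}}{Y\,h_t(Y)}\,dY.$$
Now fix a root $z$ of $Z^t(1-Z)^p=T$, and write any other root as $rz$. The equation $r^t(1-r^pz^p)=1-z^p$ can be rearranged as
$$r^t(1-r)^pz^p=(1-r^t)(1-z)^p.$$
On putting $r=Y/(Y+t)$ this becomes
$$f_t(Y)=W,\qquad\text{where }W=t\Bigl(\frac{1-z}{z}\Bigr)^p.\tag{1}$$
So the stabilizer of $z$ is the Galois group of (1) over $k(z)$. Since $k(z)/k(W)$ is purely inseparable, this group is $G(f_t)$. ∎

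When $b=t=n+1-p$ we have $h=h_t$, and the primed roof equation is $f_t(Y)=X^s/a$. The Substitution Lemma and §8 now give (IV.1) and (IV.4). In the same way (IV.2) will follow once we know that $G_{2,p}=A_{p+2}$ for $p\ne7$.

When $n=p+1$ we have $h=Y+1$. For $1<t<p$ and $b\ne0,1$, the equation is $g_{t,b}(Y)=X^s/a$, where
$$g_{t,b}=\frac{Y^t}{(Y+1)(Y+b)^p},\qquad \frac{dg_{t,b}}{g_{t,b}}=\frac{(t-1)Y+t}{Y(Y+1)}\,dY.$$
The zeros of $g_{t,b}$ have multiplicities $t$ and $n-t$, both between $2$ and $p-1$. The point $-t/(t-1)$ is different from $0,-1,\infty$. Hence
$$g_{t,b}\text{ is admissible if and only if } b=t/(t-1).\tag{2}$$
The Fibre and Substitution Lemmas now give the group in (IV.3). For $p>5$ a suitable $t<n/2$ exists, because Euler's function satisfies $\varphi(n)>2$ for $n>6$.

## 10. The case $t=2$

Let $p$ be odd, $n=p+2$ and $G=G_{2,p}$. We know three things about $G$.

- It is 3-transitive, by the Fibre Lemma.
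- It contains an element $\tau$ with cycles of lengths $1,2,p-1$, namely a generator of the inertia group of $f_2$ over $0$. So $\tau^2$ fixes three points and has order $(p-1)/2$.
- It lies in $A_n$. Indeed, inertia over $T=\infty$ is generated by an $n$-cycle, which is even. The fixed field of $G\cap A_n$ is thus ramified at most over $T=0$, and so equals $k(T)$ by (R2).

For $p=3$ we get $|G|\ge60$, so $G=A_5$. For $p=5$ we get $|G|\ge7\cdot6\cdot5\cdot2$. Then $G$ has index at most 6 in the simple group $A_7$, so $G=A_7$.

For $p>7$ we quote the following consequence of CT; see [C] or the list in [J, §2].

**Triply transitive groups of odd degree.** *A 3-transitive group of odd degree $n$ which does not contain $A_n$ is $M_{11}$ with $n=11$, or $M_{23}$ with $n=23$, or a subgroup of $\mathrm{P\Gamma L}(2,2^e)$ acting on the projective line, with $n=2^e+1$.*

The first two cases cannot occur, since 9 and 21 are not prime. In the third, the stabilizer of three points has order at most $e$. So $2^{e-1}-1=(p-1)/2\le e$, which forces $e\le3$ and $p\le7$. Therefore $G=A_n$ for all $p\ne7$. This proves (I.3) and (IV.2).

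*Note.* For $p\equiv\pm3\pmod8$ the quotation can be avoided. Let $G^*$ be the Galois group of $\beta(Z)=T$, that is, of $Z^n-Z^2+T$, over $\mathbb F_p(T)$. It contains $G$ as a normal subgroup. The derivative is $2Z(Z-1)^p$, so the discriminant is $(-1)^{(p+1)/2}2^nT^{p+1}$. For these $p$ it is not a square, and so $G^*\not\subseteq A_n$.

Let $I\subseteq G$ be an inertia group over $T=0$. By (1), the stabilizer in $I$ of a root reducing to $z=1$ is an inertia group of $f_2$ over $W=0$. Hence $|I|=p(p-1)$. The normal subgroup $P$ of order $p$ in $I$ is a Sylow subgroup of $G$. By the Frattini argument, its normalizer in $G^*$ contains an odd permutation as well as $I$. So this normalizer is all of $N_{S_n}(P)=\mathrm{AGL}(1,p)\times S_2$, and contains a transposition. Thus $G^*=S_n$ and $G=A_n$.

## 11. Characteristic seven and the Fano plane

Let $p=7$ and $G=G_{2,7}$. We shall construct a rational function with group $\mathrm{A\Gamma L}(1,8)$, and then recognize it by (2) as a multiple of $f_2$.

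The substitutions $x\mapsto\gamma x+\delta$, with $\gamma\in\{1,2,4\}$ and $\delta\in\mathbb F_7$, form a group $R$ of order 21. Its fixed field in $k(x)$ is $k(W)$, where $W=(x^7-x)^3$. The extension $k(x)/k(W)$ is totally ramified over $\infty$, has ramification index 3 over $0$, and is unramified elsewhere.

The seven sets $\Delta_j=\{0,3,5,6\}+j$ in $\mathbb F_7$ are the complements of the lines $\{1,2,4\}+j$ of the Fano plane. Together with the empty set they form a group of order 8 under symmetric difference, and $R$ permutes them faithfully. Obtain $L$ from $k(x)$ by adjoining the square roots of the seven quartics
$$\prod_{i\in \Delta_j}(x-i).$$
By Kummer theory $V=\mathrm{Gal}(L/k(x))$ is isomorphic to $(\mathbb Z/2)^3$. This extension is ramified exactly at the seven points of $\mathbb F_7$, with index 2, so its genus satisfies $2g_L-2=-16+7\cdot4=12$. Moreover $L/k(W)$ is Galois, with a group $\Gamma$ of order 168, and $\Gamma/V=R$ acts faithfully on $V$.

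An inertia group $R'$ over $W=\infty$ has order 21, so $\Gamma=V\rtimes R'$. The subgroups of order 21 in $\mathrm{GL}(3,2)$ are the normalizers of its Sylow 7-subgroups, and hence are conjugate to $\mathrm{\Gamma L}(1,8)$. So $\Gamma$ acts faithfully on the eight cosets of $R'$, as $\mathrm{A\Gamma L}(1,8)$.

Let $E$ be the fixed field of $R'$. The extension $L/E$ has a totally ramified point, so Riemann–Hurwitz gives
$$12\ge21(2g_E-2)+20.$$
Hence $g_E=0$. Thus $E=k(Y)$ and $W=f(Y)$, where $f$ has degree 8, is unramified over $W\neq0,\infty$, and has $G(f)=\Gamma$.

The orbits of $R'$ have lengths 1 and 7, and these are the multiplicities of the poles of $f$. An inertia group over $W=0$ is cyclic of order 6. Its involution lies in $V$ and has no fixed point, so its orbits have length 2 or 6. Since the action is faithful, there is one of each. Therefore $f$ is admissible, with zeros of multiplicities 2 and 6.

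Choose $Y$ so that these zeros are at $0$ and $\infty$ respectively and the simple pole is at $-1$. Then $f$ is a constant multiple of some $g_{2,b}$, and (2) forces $b=2$. As $g_{2,2}=f_2$, *the one-point stabilizer of $G$ is $\Gamma=\mathrm{A\Gamma L}(1,8)$.*

This determines $G$. To see it, label the points by $\mathbb F_8\cup\{\infty\}$, with $\Gamma$ fixing $\infty$, and let $M$ be the stabilizer in $G$ of the set $\{0,\infty\}$. It contains $\mathrm{\Gamma L}(1,8)$ with index 2, so it has order 42 and normalizes the group of multiplications by $\mathbb F_8^*$. It acts faithfully on the other seven points, since otherwise $G$ would contain a transposition and be $S_9$. So on these points $M$ is the full normalizer of that group of order 7, and its elements outside $\mathrm{\Gamma L}(1,8)$ interchange $0$ and $\infty$.

Hence $G=\langle\Gamma,M\rangle$ is the only transitive group of degree 9 with stabilizer $\Gamma$. Since $\mathrm{P\Gamma L}(2,8)$ is such a group, $G=\mathrm{P\Gamma L}(2,8)$. Its normal subgroup $\mathrm{PSL}(2,8)$ is simple and has index 3, so $p(G)=\mathrm{PSL}(2,8)$. This proves (I.2) and completes the Main Theorem.

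## 12. Unramified coverings

It remains to deduce the corollaries. Let $p$ be odd.

- If $n\ge p+2$ and $p\nmid n+1$, use (IV.1).
- If $n\ge p+2$ and $p\mid n+1$, use (I.4). The only exception is $(p,n)=(3,5)$, which is covered by (I.3).
- If $n=p+1$, use (IV.3) for $p>5$ and (IV.2) for $p=3,5$.
- If $n=p$, use (II) with $t=2$.

This gives the First Corollary. For $p=2$, use (I.5) when $n$ is odd and (IV.4) when $n$ is even. This gives the Second Corollary. None of these cases involves CT.

*Remark.* The Third Corollary of [A2] only records that further groups have been obtained, as in (I.2) and (III). Its Fourth Corollary concerns transitive groups $G=p(G)$ of degree $p+1$, where $p$ is not $11$, $23$ or a Mersenne prime. Such a group contains a $p$-cycle and is 2-transitive. By the list in [J, Theorem 1.2(2)], which rests on CT, it is $\mathrm{PSL}(2,p)$ or, for odd $p$, $A_{p+1}$. Both have been realized above.
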